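\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}

\title{How large can an antipodal set of rank $k$ be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for $d\geq Ck^2\log\log k$ there are antipodal sets of rank $k$
in $\R^d$ with
$$\exp\left(\Omega\left(\frac{d}{k\log\log k}\right)\right)$$
points. The exponent is best possible up to the factor $\log\log k$.
We also show that the earlier constructions, which are based on perfect
hashing, cannot reach this order.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the following question:
{\bf How many points can $\R^d$ hold, if any $k+1$ of them can be sent to the
vertices of a $k$-simplex by an affine map that keeps the other points inside
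that simplex?}
We begin with the definitions. Let $\Delta_k$ be a $k$-dimensional simplex.
A set $X\subset\R^d$ with at least $k+1$ points is {\em antipodal of rank $k$}
if for every $k+1$ of its points there is an affine map
$\conv X\to\Delta_k$ that takes them onto the vertices of $\Delta_k$.
It is {\em strictly antipodal of rank $k$} if the map can be chosen so that no
other point of $X$ goes to a vertex. We write $A(d,k)$ and $A^*(d,k)$ for the
largest sizes of such sets. All logarithms are natural.

Rank one is Klee's notion of antipodality, and Danzer and Gr\"unbaum
\cite{DG} proved that $A(d,1)=2^d$. Higher ranks came up in the work of Lami,
Goldwater and Adesso \cite{LGA} on general probabilistic theories. There
$\conv X$ is a state space, and the condition says that any $k+1$ of the states
in $X$ can be told apart without error by a single measurement. These authors
asked for the least dimension that accommodates a given number of such states.
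The geometric formulation is due to Nasz\'odi, Szil\'agyi and Weiner
\cite{NSW}, who extended the volume argument of Danzer and Gr\"unbaum to
prove that for $k\leq d$,
\begin{equation}\label{upper}
A(d,k)\leq k\left(1+\frac1k\right)^d\leq k\,e^{d/k}.
\end{equation}

The lower bounds in \cite{LGA, NSW} come from hashing. A set $W\subseteq[b]^n$,
where $[b]:=\{1,\ldots,b\}$, is a {\em perfect $(b,k+1)$-hash code} if any
$k+1$ of its words have pairwise different letters in some position. Identify
the letters with the points of an antipodal set of rank $k$ and size $b$ in
$\R^{d_0}$. Then $W$ becomes an antipodal set of rank $k$ in $\R^{nd_0}$
\cite[Theorem 3]{NSW}. Starting from a simplex and using random codes
\cite{FK, KM}, one does best with $b$ of order $k^2$. This gives
$A(d,k)\geq \exp(cd/k^3)$ for large $d$, and we know of no published bound of
a higher order in $k$. Thus the rate of exponential growth of $A(d,k)$ was
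known only to lie between $c/k^3$ and $1/k$. Nasz\'odi, Szil\'agyi and Weiner
\cite[Section 1.1]{NSW} posed the problem of closing this gap. They asked in
particular whether the geometric problem and the hashing problem have answers
of the same order of magnitude, and they asked for bounds on $A^*(d,k)$.

We show that the rate is $k^{-1+o(1)}$, for strictly antipodal sets as well.

\begin{theorem}\label{main}
There are absolute constants $C_1,C_2>0$ such that for all $k\geq3$ and
$d\geq C_2k^2\log\log k$,
$$
\frac{C_1d}{k\log\log k}\leq \log A^*(d,k)\leq\log A(d,k)\leq \frac dk+\log k .
$$
\end{theorem}

The last inequality is (\ref{upper}), and the first one is new. A factor of
order $\log\log k$ remains between the two sides, and we have not been able to
remove it. The theorem is nevertheless enough to decide the comparison with
hashing, in view of the following bound.

\begin{theorem}\label{hash}
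Let $X_0\subset\R^{d_0}$ be antipodal of rank $k$, and let $b=|X_0|$. Every set
obtained in dimension $d=nd_0$ from $X_0$ and a perfect $(b,k+1)$-hash code of
length $n$ has at most
$$kb\cdot\exp\left(\frac{(1+\log k)\,d}{k^2}\right)$$
points.
\end{theorem}

So the two answers are of different orders. Whatever starting set is fixed,
the rate of the hashing construction falls short of the true rate by a factor
of at least $k^{1-o(1)}$. The short proof of Theorem \ref{hash} is given in
Section 2.

The proof of Theorem \ref{main} builds on the idea of Linial and Novik
\cite{LN}, who obtained highly neighborly centrally symmetric polytopes by
taking a subspace of Garnaev and Gluskin \cite{GG} as the Gale transform. In
Section 3 we use this idea to cancel errors. On such a configuration, any data
of small Euclidean norm on $O(k)$ points extend to a linear functional that is
uniformly small on all the other points. It is therefore enough to find an
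approximate map to the simplex, with errors that are small in the Euclidean
norm. We obtain it from about $\log k$ random hash tables with geometrically
decreasing alphabets. Each of the chosen points is handled by the first table
in which it is not too crowded by the others. The tables are analyzed in
Section 4, and the two parts are combined in Section 5.

\section{The upper bound for perfect hashing}

In this section we verify Theorem \ref{hash}. It follows from (\ref{upper})
and a bound of Blackburn and Wild \cite{BW}, whose proof we recall.

\begin{lemma}\label{BW}
A perfect $(b,k+1)$-hash code $W$ of length $n$ has at most
$kb^{\lceil n/k\rceil}$ words.
\end{lemma}

\begin{proof}
Split the positions into $k$ blocks of size at most $\lceil n/k\rceil$. For
each block, at most $b^{\lceil n/k\rceil}$ words of $W$ have a restriction to
that block which no other word shares. Hence if $|W|>kb^{\lceil n/k\rceil}$,
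then some word $w$ agrees on each block with another word of $W$. Take $k+1$
words that include $w$ and one such partner for each block. In every position
two of them have the same letter, a contradiction.
\end{proof}

Now let $X_0$ be as in Theorem \ref{hash}. Since it has an affine map onto the
vertices of $\Delta_k$, we have $d_0\geq k$. By (\ref{upper}),
$\log b\leq\log k+d_0/k$, and so
$$
\frac nk\log b=\frac{d}{kd_0}\log b\leq\frac{(1+\log k)\,d}{k^2}.
$$
Theorem \ref{hash} follows from this inequality and Lemma \ref{BW}.

\section{Gale transforms and interpolation}

We describe a configuration of $m$ points by the space of linear functionals
on it. Let $V$ be a space of real functions on $[m]$ spanned by
$u_1,\ldots,u_d$, and put $v_x:=(u_1(x),\ldots,u_d(x))\in\R^d$ for $x\in[m]$.
The members of $V$ are exactly the functions $x\mapsto f(v_x)$ with $f$ linear.

\begin{lemma}\label{criterion}
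Let $m\geq k+1$ and $\dim V\leq d$. Suppose that for every $(k+1)$-element set
$S\subseteq[m]$ there are nonnegative functions $f_i\in V$, $i\in S$, such that
$$
f_i(j)=\delta_{ij}\ \mbox{ for } i,j\in S,\qquad
\sum_{i\in S}f_i(x)<1\ \mbox{ for } x\notin S .
$$
Then $A^*(d,k)\geq m$.
\end{lemma}

\begin{proof}
Any two indices lie in a common set $S$, so the points $v_x$ are distinct.
Given $S$, regard the $f_i$ as linear functionals on $\R^d$ and put
$$F_i:=f_i+\frac1{k+1}\Big(1-\sum_{j\in S}f_j\Big).$$
These affine functions sum to $1$. They satisfy $F_i(v_j)=\delta_{ij}$ for
$j\in S$, and $F_i(v_x)>0$ for $x\notin S$. Used as barycentric coordinates,
they take the points $v_j$, $j\in S$, onto the vertices of $\Delta_k$ and all
the other points into its interior.
\end{proof}

The orthogonal complement $L\subseteq\R^m$ of $V$ is the space of linear
dependencies among the $v_x$. The rows of a matrix whose columns are a basis
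of $L$ form the {\em Gale transform} of the configuration. For $z\in\R^m$
denote by $z_T$ its restriction to $T\subseteq[m]$. As in \cite{LN}, call $T$
{\em dominant} if $\|z_T\|_1\geq\frac12\|z\|_1$ for some nonzero $z\in L$.
Using the work of McMullen and Shephard \cite{MS}, Linial and Novik observed
that neighborliness of $\conv\{\pm v_x\}$ amounts to the absence of small
dominant sets. They excluded such sets by the following theorem of Garnaev and
Gluskin \cite{GG}, which sharpens a result of Ka\v sin \cite{Ka}. There is an
absolute constant $\widetilde C$ such that for all $1\leq n<m$, some subspace
$L\subset\R^m$ of codimension $n$ satisfies
\begin{equation}\label{GG}
\|z\|_2\leq\widetilde C\sqrt{\frac{1+\log(m/n)}{n}}\;\|z\|_1
\qquad\mbox{for all } z\in L .
\end{equation}

We need a quantitative form of their argument. Interpolation statements of
this kind are also familiar from compressed sensing, see \cite{CT}.

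\begin{lemma}\label{interpolation}
Let $s\geq1$ and $0<\delta\leq1/2$. There is a space $U$ of functions on $[m]$,
of dimension $O(\delta^{-2}s(1+\log m))$, with the following property. For
every $T\subseteq[m]$ with $|T|\leq s$ and every $a\in\R^T$, there is $g\in U$
such that
$$
g_T=a\qquad\mbox{and}\qquad |g(x)|\leq\frac{\delta}{\sqrt s}\,\|a\|_2
\quad\mbox{for all } x\notin T .
$$
\end{lemma}

\begin{proof}
Put $\gamma:=\delta/(2\sqrt s)$ and
$n:=\lceil\widetilde C^2(1+\log m)/\gamma^2\rceil$. By (\ref{GG}) there is a
subspace $L$ of codimension at most $n$ on which $\|z\|_2\leq\gamma\|z\|_1$.
(If $n\geq m$, take $L=\{0\}$.) Let $U:=L^\perp$.

Fix $T$ and $a$, and write $T^c:=[m]\setminus T$. For $z\in L$ we have
$\|z_T\|_1\leq\sqrt s\,\|z\|_2\leq\frac14\|z\|_1$. Thus $T$ is not dominant,
and $\|z\|_1\leq2\|z_{T^c}\|_1$. It follows that
$$
|\langle a,z_T\rangle|\leq\|a\|_2\|z\|_2\leq2\gamma\|a\|_2\,\|z_{T^c}\|_1
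\qquad\mbox{for all } z\in L .
$$
Hence $z_{T^c}\mapsto-\langle a,z_T\rangle$ is a well-defined linear functional
of norm at most $2\gamma\|a\|_2$ on a subspace of $\ell_1(T^c)$. By the
Hahn--Banach theorem it is represented by a vector $a'\in\R^{T^c}$ with
$\|a'\|_\infty\leq2\gamma\|a\|_2$. The function $g$ that equals $a$ on $T$ and
$a'$ on $T^c$ is orthogonal to $L$, and so it lies in $U$.
\end{proof}

\section{Random tables with few crowded elements}

In this section and the next one we assume that
$$k\geq3,\qquad s:=2k+2,\qquad m\geq2^{21s}.$$
Let $r$ be the least integer with $4^r\geq256s$. For each {\em level}
$\ell=0,1,\ldots,r$ put
\begin{gather*}
q_\ell:=4^{r-\ell},\qquad \lambda_\ell:=2^{\ell+100},\qquad
\theta_\ell:=8\lambda_\ell^2,\qquad \mu_\ell:=2^{\ell+209},\\
D_\ell:=\left\lceil\frac{2^{215}\,4^\ell\log m}{\ell+1}\right\rceil .
\end{gather*}
No attempt is made to optimize the constants. Note that
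\begin{equation}\label{param}
256s\leq q_0<1024s,\qquad 32s\leq\theta_\ell q_\ell\leq2^{213}s,\qquad
\frac{\mu_\ell}{D_\ell}\leq\frac1{64\log m}.
\end{equation}

The {\em table} $H_\ell$ is a list of $D_\ell$ {\em rows}. Each row is a
uniformly random function $h:[m]\to[q_\ell]$, whose values we call
{\em letters}. All rows of all the tables are independent, and rows are always
counted with multiplicity. Tables of this kind are standard in the theory of
superimposed codes \cite{KS} and of sketches \cite{CM}.

Let $T\subseteq[m]$ have at most $s$ elements, let $i\in T$, and let $w$ be a
nonnegative vector indexed by $T\setminus\{i\}$. The {\em load} on $i$ in a row
$h$ is
$$
w(h,i):=\sum_{j\in T\setminus\{i\},\ h(j)=h(i)}w_j .
$$
We say that $i$ is {\em $\ell$-crowded in $T$} if there is such a vector $w$,
with $\|w\|_2^2\leq s$, for which $w(h,i)>\theta_\ell$ in more than $D_\ell/4$
rows $h$ of $H_\ell$. Our first goal is to show that few elements are crowded.
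We start with a single row.

\begin{lemma}\label{row}
Fix a level $\ell$ and sets $B\subseteq T\subseteq[m]$ with $|T|\leq s$ and
$|B|\leq q_\ell$. For each $i\in B$ fix a nonnegative vector $w^i$ supported on
$T\setminus B$, with $\|w^i\|_2^2\leq4s$. For a uniformly random
$h:[m]\to[q_\ell]$, let $Y_h$ be the number of $i\in B$ with
$w^i(h,i)>\theta_\ell/2$. Then $\E\lambda_\ell^{Y_h}\leq6^{|B|}$.
\end{lemma}

\begin{proof}
We omit the subscript $\ell$. The {\em $w$-weight} of a letter $\beta$ is the
sum of $w_j$ over all $j\in T\setminus B$ with $h(j)=\beta$. Let $p_i$ be the
fraction of letters whose $w^i$-weight exceeds $\theta/2$. Given the
restriction of $h$ to $T\setminus B$, the letters $h(i)$, $i\in B$, are
independent and uniform. Therefore
\begin{equation}\label{cond}
\E\lambda^{Y_h}=\E\prod_{i\in B}\big(1+(\lambda-1)p_i\big)
\leq\E\exp\Big(\lambda\sum_{i\in B}p_i\Big).
\end{equation}

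Fix $i$ and write $w^i=w'+w''$, where $w'$ retains the entries that are at most
$\lambda$ and $w''$ retains the others. Since $\|w''\|_1\leq4s/\lambda$, the
number of letters of $w''$-weight above $\theta/4$ is at most
$16s/(\lambda\theta)\leq q/\lambda$, by (\ref{param}). Let $Z_i$ be the number
of letters of $w'$-weight above $\theta/4$. Then
\begin{equation}\label{split}
\lambda p_i\leq1+\lambda Z_i/q .
\end{equation}

To estimate $Z_i$, fix a set $J$ of $t$ letters and let $Q$ be their total
$w'$-weight. We have $\|w'\|_1\leq2s$, and $e^y-1\leq2y$ for $0\leq y\leq1$.
Using (\ref{param}) again, we get
$$
\E e^{Q/\lambda}=\prod_j\Big(1+\frac tq\big(e^{w'_j/\lambda}-1\big)\Big)
\leq\exp\Big(\frac{4st}{q\lambda}\Big)\leq\exp\Big(\frac{t\theta}{8\lambda}\Big).
$$
By Markov's inequality, the probability that all the letters of $J$ have
$w'$-weight above $\theta/4$ is at most
$\exp(-t\theta/(8\lambda))=e^{-\lambda t}$. Summing over the $2^q$ sets $J$
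gives $\E e^{\lambda Z_i}\leq2^q$. Since $|B|\leq q$, H\"older's inequality
yields
$$
\E\prod_{i\in B}e^{\lambda Z_i/q}
\leq\prod_{i\in B}\big(\E e^{\lambda Z_i}\big)^{1/q}\leq2^{|B|}.
$$
Together with (\ref{cond}) and (\ref{split}), this shows that
$\E\lambda^{Y_h}\leq(2e)^{|B|}\leq6^{|B|}$.
\end{proof}

\begin{lemma}\label{crowded}
With probability greater than $1/2$, the following holds for every
$T\subseteq[m]$ with $|T|\leq s$. If $b_\ell$ denotes the number of elements
that are $\ell$-crowded in $T$, then
$$\sum_{\ell=0}^r\frac{b_\ell}{q_\ell}\leq\frac1{256}.$$
\end{lemma}

\begin{proof}
Fix $T$, a level $\ell$, and a set $B\subseteq T$ of size $b\leq q_\ell$. We
claim that
\begin{equation}\label{onelevel}
\Pr(\mbox{all elements of $B$ are $\ell$-crowded in $T$})\leq m^{-5\cdot4^\ell b}.
\end{equation}

Suppose that the event in (\ref{onelevel}) occurs. For each $i\in B$ take a
vector that witnesses this, and round its entries up to integers. The resulting
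vector $w^i$ has $\|w^i\|_2^2\leq4s$ and $\|w^i\|_1\leq2s$. There are at least
$bD_\ell/4$ pairs $(i,h)$ with $i\in B$, $h\in H_\ell$ and
$w^i(h,i)>\theta_\ell$.

We now decouple. Let $B'$ be a uniformly random subset of $B$, and consider one
of these pairs. With probability $1/2$ we have $i\in B'$. Independently of
this, by symmetry, $T\setminus B'$ contributes at least half of the load
$w^i(h,i)$ with probability at least $1/2$. Hence for some $B'$ both things
happen for at least $bD_\ell/16$ pairs. Keep only the vectors $w^i$ with
$i\in B'$, and set their entries on $B'$ to zero. With $Y_h$ defined as in
Lemma \ref{row} for $B'$ and these vectors, we obtain
\begin{equation}\label{many}
\sum_{h\in H_\ell}Y_h\geq bD_\ell/16 .
\end{equation}

There are at most $\binom{3s}{s}\leq8^s$ nonnegative integer vectors on $T$
with sum at most $2s$. So the set $B'$ and the vectors can be chosen in at most
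$(2\cdot8^s)^b\leq m^b$ ways. For a fixed choice, Lemma \ref{row}, the
independence of the rows and Markov's inequality bound the probability of
(\ref{many}) by
$$
\big(6\lambda_\ell^{-1/16}\big)^{bD_\ell}\leq\lambda_\ell^{-bD_\ell/32}
\leq e^{-(\ell+1)bD_\ell/50}\leq m^{-6\cdot4^\ell b}.
$$
This proves (\ref{onelevel}).

If the conclusion of the lemma fails for $T$, then there are sets
$B_\ell\subseteq T$ of $\ell$-crowded elements with $|B_\ell|\leq q_\ell$ and
$\sum_\ell|B_\ell|/q_\ell>1/256$. (At a level with $b_\ell>q_\ell$, keep just
$q_\ell$ of the crowded elements.) Such sets satisfy
$\sum_\ell4^\ell|B_\ell|>q_0/256\geq s$. The tables are independent, so by
(\ref{onelevel}) a fixed choice of $T,B_0,\ldots,B_r$ has probability at most
$m^{-5s}$. There are at most $m^s\cdot2^{s(r+1)}\leq m^{2s}$ choices with $T$
nonempty, and the lemma follows.
\end{proof}

We also have to control the elements outside $T$. Some of them may collide with
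$T$ very often, and we deal with these by adding them to $T$. A similar step
appears in arguments about expanders, see for instance \cite{BMRV}.

A sequence $G=(G_0,\ldots,G_r)$ of disjoint subsets of $T$ is {\em admissible}
if $\sum_\ell|G_\ell|/q_\ell\leq5/256$. For $x\notin T$ put
$$
\sigma(x,G):=\sum_{\ell=0}^r\frac1{D_\ell}\sum_{h\in H_\ell}
\min\Big\{\mu_\ell,\ \big|\{i\in G_\ell: h(i)=h(x)\}\big|\Big\}.
$$
We say that $x\notin T$ is {\em attached} to $T$ if $\sigma(x,G)\geq1/4$ for
some admissible $G$. The set $T$ is {\em closed} if no element is attached to
it.

\begin{lemma}\label{closed}
With probability greater than $1/2$, every $(k+1)$-element set $S\subseteq[m]$
is contained in a closed set of size at most $s$.
\end{lemma}

\begin{proof}
Fix $T$ with $|T|\leq s$ and $x\notin T$, and condition on the values of all
the rows on $T$. For a fixed admissible $G$, the quantity $\sigma(x,G)$ is a sum
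of independent terms, one for each row. By (\ref{param}) each term lies in
$[0,1/t]$, where $t:=64\log m$. The expectation of the sum is at most
$\sum_\ell|G_\ell|/q_\ell\leq1/16$. Since $e^y\leq1+2y$ on $[0,1]$, we get
$\E e^{t\sigma(x,G)}\leq e^{t/8}$, and hence
$$\Pr\big(\sigma(x,G)\geq1/4\big)\leq e^{-t/8}=m^{-8}.$$
An admissible $G$ is determined by the integer vector on $T$ that equals
$4^\ell$ on $G_\ell$ and $0$ elsewhere. The sum of its entries is at most
$5q_0/256<20s$. So there are at most $\binom{21s}{s}\leq2^{21s}\leq m$
admissible sequences, and the conditional probability that $x$ is attached to
$T$ is at most $m^{-7}$.

Suppose that $S$ lies in no closed set of size at most $s=2k+2$. Then there are
distinct $x_1,\ldots,x_{k+1}\notin S$ such that each $x_j$ is attached to
$S\cup\{x_1,\ldots,x_{j-1}\}$. Whether $x_j$ is attached to this set depends
only on the values of the rows on $S\cup\{x_1,\ldots,x_j\}$. Exposing the
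elements in order, we see that a fixed choice of $S,x_1,\ldots,x_{k+1}$ has
probability at most $m^{-7(k+1)}$. The number of choices is at most
$m^{2(k+1)}$, which completes the proof.
\end{proof}

\section{The lower bound on $A^*(d,k)$}

Fix tables for which the conclusions of Lemmas \ref{crowded} and \ref{closed}
both hold. Let $\Phi$ be the space of functions on $[m]$ spanned by the
indicators of the sets $h^{-1}(\beta)$, where $h$ is a row of one of the tables
and $\beta$ is a letter. It contains the constants. Since $r=O(\log k)$,
\begin{equation}\label{dim}
\dim\Phi\leq\sum_{\ell=0}^rq_\ell D_\ell
\leq2^{216}q_0\log m\sum_{\ell=0}^r\frac1{\ell+1}
=O(k\log\log k\cdot\log m).
\end{equation}
The next lemma provides the approximate map to the simplex.

\begin{lemma}\label{approx}
Let $T$ be a closed set with $|T|\leq s$. There are an admissible partition
$G=(G_0,\ldots,G_r)$ of $T$ and nonnegative functions $\varphi_i\in\Phi$,
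$i\in T$, such that
\begin{enumerate}
\item[(a)] $\varphi_i(i)=1$ for $i\in T$;
\item[(b)] $\big(\sum_{j\in T\setminus\{i\}}\varphi_i(j)^2\big)^{1/2}
\leq2^{213}\sqrt s/q_\ell$ for $i\in G_\ell$;
\item[(c)] $\sum_{i\in T}\varphi_i(x)<1/2$ for $x\notin T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q_r=1$, Lemma \ref{crowded} shows that no element is $r$-crowded in $T$.
Place each $i\in T$ in $G_\ell$, where $\ell$ is the least level at which $i$
is not crowded. Then $|G_0|\leq s\leq q_0/256$, and $|G_\ell|\leq b_{\ell-1}$
for $\ell\geq1$. As $q_\ell=q_{\ell-1}/4$, Lemma \ref{crowded} gives
$\sum_\ell|G_\ell|/q_\ell\leq1/256+4/256$. Thus $G$ is admissible, and in
particular $|G_\ell|\leq q_\ell$.

Fix $i\in G_\ell$. Let $R_i$ consist of the rows $h\in H_\ell$ in which at most
$\mu_\ell$ elements of $G_\ell$ have the letter $h(i)$. Consider the vector
that equals $\sqrt{s/q_\ell}$ on $G_\ell\setminus\{i\}$ and $0$ elsewhere. Its
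squared norm is at most $s$. Since $i$ is not $\ell$-crowded, its load on $i$
is at most $\theta_\ell$ in at least $3D_\ell/4$ rows. In such a row the number
of elements of $G_\ell$ with the letter $h(i)$ is at most
$1+\theta_\ell\sqrt{q_\ell/s}\leq1+2^{\ell+208}\leq\mu_\ell$. Hence
$|R_i|\geq3D_\ell/4$.

Let $P$ be the set of probability vectors $(p_h)_{h\in H_\ell}$ that are
supported on $R_i$ and have all entries at most $2/D_\ell$. Let $K$ be the set
of nonnegative vectors $w$ on $T\setminus\{i\}$ with $\|w\|_2^2\leq s$. Both
sets are compact and convex. For each $w\in K$, at least $D_\ell/2$ rows of
$R_i$ have $w(h,i)\leq\theta_\ell$, and the uniform distribution on these rows
belongs to $P$. By the minimax theorem there is a single $p^i\in P$ such that
\begin{equation}\label{minimax}
\sum_{h\in H_\ell}p^i_h\,w(h,i)\leq\theta_\ell\qquad\mbox{for all } w\in K .
\end{equation}
Define
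$$
\varphi_i(x):=\sum_{h\in H_\ell,\ h(x)=h(i)}p^i_h .
$$
This is a nonnegative member of $\Phi$, and it satisfies (a). The left side of
(\ref{minimax}) equals $\sum_{j\in T\setminus\{i\}}w_j\varphi_i(j)$. Maximizing
over $w\in K$, we find that the norm in (b) is at most $\theta_\ell/\sqrt s$.
Now (b) follows from (\ref{param}).

Finally, let $x\notin T$ and $h\in H_\ell$, and let $c$ be the number of
$i\in G_\ell$ with $h(i)=h(x)$. If $c>\mu_\ell$, then $p^i_h=0$ for all these
$i$. Otherwise their entries $p^i_h$ add up to at most $2c/D_\ell$. Summing
over the rows and the levels gives
$\sum_{i\in T}\varphi_i(x)\leq2\sigma(x,G)$. This is less than $1/2$ because
$T$ is closed.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Let $U$ be the space given
by Lemma \ref{interpolation} for $\delta:=2^{-213}$, and put $V:=\Phi+U$. By
(\ref{dim}), there is an absolute constant $C$ such that
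$$\dim V\leq Ck\log\log k\cdot\log m .$$
We check the hypothesis of Lemma \ref{criterion}. Given a $(k+1)$-element set
$S$, choose a closed set $T\supseteq S$ with $|T|\leq s$, and take $G$ and
$\varphi_i$ from Lemma \ref{approx}.

We apply Lemma \ref{interpolation} in two ways. First, the all-ones vector on
$T$ extends to a function $g\in U$ with $|g|\leq1/2$ outside $T$. Hence
$\psi:=2(1-g)\in V$ satisfies
$$\psi=0\ \mbox{ on } T,\qquad 1\leq\psi\leq3\ \mbox{ outside } T .$$
Second, for $i\in G_\ell$, property (b) gives a function $g_i\in U$ with
$$
g_i(i)=0,\qquad g_i=\varphi_i\ \mbox{ on } T\setminus\{i\},\qquad
|g_i|\leq1/q_\ell\ \mbox{ outside } T .
$$
For $i\in G_\ell$ define
$$f_i:=\varphi_i-g_i+\psi/q_\ell\in V .$$
Then $f_i(j)=\delta_{ij}$ for $i,j\in T$. For $x\notin T$ we have
$0\leq f_i(x)\leq\varphi_i(x)+4/q_\ell$. By (c) and the admissibility of $G$,
$$
\sum_{i\in T}f_i(x)<\frac12+4\sum_{\ell=0}^r\frac{|G_\ell|}{q_\ell}
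\leq\frac12+\frac{20}{256}<1 .
$$
The functions $f_i$ with $i\in S$ are therefore nonnegative, and their sum
vanishes on $T\setminus S$ and is less than $1$ outside $T$. Lemma
\ref{criterion} applies, and we have proved that for $k\geq3$,
\begin{equation}\label{final}
A^*(d,k)\geq m\quad\mbox{whenever}\quad m\geq2^{42(k+1)}\ \mbox{ and }\
d\geq Ck\log\log k\cdot\log m .
\end{equation}

Given $d\geq C_2k^2\log\log k$, take
$m:=\lfloor\exp(d/(Ck\log\log k))\rfloor$. If $C_2$ is large enough, then
$m\geq2^{42(k+1)}$ and $\log m\geq d/(2Ck\log\log k)$. Thus (\ref{final}) gives
the first inequality of Theorem \ref{main}, with $C_1=1/(2C)$. The second
inequality is trivial, and the third is (\ref{upper}). \qed

\section{Concluding remarks}

We first restate the result in the terms of \cite{LGA}. Let $d(N,n)$ be the
least dimension of a general probabilistic theory with $2^n$ states, any $N$ of
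which are perfectly distinguishable. The dimension of a theory exceeds that of
its state space by one, so $d(N,n)-1$ is the least $d$ with
$A(d,N-1)\geq2^n$. For $N\geq4$ and $n\geq42N$, the bounds (\ref{upper}) and
(\ref{final}) give
$$
\tfrac12(N-1)\,n\leq d(N,n)\leq O(Nn\log\log N).
$$

The factor $\log\log k$ enters the proof in one place only, namely the harmonic
sum in (\ref{dim}). The table at level $\ell$ contributes
$O(k\log m/(\ell+1))$ dimensions, and there are about $\log k$ levels. The
interpolation space of Section 3 has dimension only $O(k\log m)$. We do not
know whether the growth rate of $A(d,k)$ is of order exactly $1/k$.

Theorem \ref{main} says nothing when $d$ is below $k^2\log\log k$, because the
union bounds of Section 4 need $\log m$ to be at least a constant multiple of
$k$. It would be interesting to determine $A(d,k)$ in that range, and also to
replace the random tables and the subspace (\ref{GG}) by explicit ones.

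\begin{thebibliography}{99}

\bibitem{BW} S.~R.~Blackburn and P.~R.~Wild,
``Optimal linear perfect hash families'',
J. Combin. Theory Ser. A {\bf 83} (1998), 233--250.

\bibitem{BMRV} H.~Buhrman, P.~B.~Miltersen, J.~Radhakrishnan and S.~Venkatesh,
``Are bitvectors optimal?'', SIAM J. Comput. {\bf 31} (2002), 1723--1744.

\bibitem{CT} E.~J.~Cand\`es and T.~Tao, ``Decoding by linear programming'',
IEEE Trans. Inform. Theory {\bf 51} (2005), 4203--4215.

\bibitem{CM} G.~Cormode and S.~Muthukrishnan,
``An improved data stream summary: the count-min sketch and its applications'',
J. Algorithms {\bf 55} (2005), 58--75.

\bibitem{DG} L.~Danzer and B.~Gr\"unbaum,
``\"Uber zwei Probleme bez\"uglich konvexer K\"orper von P.~Erd\H{o}s und von
V.~L.~Klee'', Math. Z. {\bf 79} (1962), 95--99.

\bibitem{FK} M.~L.~Fredman and J.~Koml\'os,
``On the size of separating systems and families of perfect hash functions'',
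SIAM J. Algebraic Discrete Methods {\bf 5} (1984), 61--68.

\bibitem{GG} A.~Yu.~Garnaev and E.~D.~Gluskin,
``The widths of a Euclidean ball'',
Dokl. Akad. Nauk SSSR {\bf 277} (1984), 1048--1052.

\bibitem{Ka} B.~S.~Ka\v sin,
``The widths of certain finite-dimensional sets and classes of smooth
functions'', Izv. Akad. Nauk SSSR Ser. Mat. {\bf 41} (1977), 334--351.

\bibitem{KS} W.~H.~Kautz and R.~C.~Singleton,
``Nonrandom binary superimposed codes'',
IEEE Trans. Inform. Theory {\bf 10} (1964), 363--377.

\bibitem{KM} J.~K\"orner and K.~Marton,
``New bounds for perfect hashing via information theory'',
European J. Combin. {\bf 9} (1988), 523--530.

\bibitem{LGA} L.~Lami, D.~Goldwater and G.~Adesso,
``A post-quantum associative memory'',
J. Phys. A: Math. Theor. {\bf 56} (2023), 455304.

\bibitem{LN} N.~Linial and I.~Novik,
``How neighborly can a centrally symmetric polytope be?'',
Discrete Comput. Geom. {\bf 36} (2006), 273--281.

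\bibitem{MS} P.~McMullen and G.~C.~Shephard,
``Diagrams for centrally symmetric polytopes'',
Mathematika {\bf 15} (1968), 123--138.

\bibitem{NSW} M.~Nasz\'odi, Zs.~Szil\'agyi and M.~Weiner,
``Higher rank antipodality'', arXiv:2307.16857.

\end{thebibliography}
\end{document}
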